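# Self-similar spherically symmetric perfect-fluid models: global dynamics and arbitrarily small cosmological black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar spherically symmetric solutions of Einstein's equations with $p=(\gamma-1)\mu$, $1<\gamma<2$, are analysed without numerical input. Every spatially self-similar orbit is shown to converge at both ends, and the possible limits are listed. The overdense asymptotically Friedmann solutions are shown to be ordered, which makes their collapse thresholds unique. Some of them are continued through two sonic points to a black hole. This disproves the conjecture of Carr and Coley that such black holes are supersonic everywhere. For every $\gamma$ there are infinitely many bands of these solutions, along which the ratio of the event horizon radius to the particle horizon radius tends to zero at an explicit exponential rate.

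## 1. Introduction

Self-similar solutions have been used since the work of Carr and Hawking [1] to ask whether a black hole can grow as fast as the universe. Goliath, Nilsson and Uggla gave a compact phase space for the spatially self-similar (SSS) region [2], where the homothetic vector is spacelike, and another for the timelike region [3]. Their global SSS picture combines local analysis, a monotonic function and numerical integration. In particular, the division of the asymptotically Friedmann solutions into two bands was found numerically. It occurs at an equilibrium point where all three eigenvalues vanish.

The picture was developed further in [4–6]. Numerically, the asymptotically Friedmann family contains black holes in a parameter interval between two thresholds. The exteriors have a solid angle deficit and are therefore also called quasi-Friedmann [7]. Carr and Coley [4] conjectured that all these black holes are supersonic everywhere. The review [8] states this as established, and concludes that the ratio of the event horizon to the particle horizon has a positive lower bound.

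We prove three results for all $1<\gamma<2$.

* Theorem 1 gives the possible limits of every SSS orbit, including the non-hyperbolic cases.
* Theorem 2 shows that the two thresholds exist and are unique.
* Theorem 3, the main result, constructs black holes outside the interval between them. These have a subsonic region and can be arbitrarily small, so both the conjecture and the lower bound fail.

The new solutions have no shocks and have a continuous pressure gradient. They are thus regular in the sense of [4, 8].

Several ingredients come from earlier work. Our variables are rescaled versions of the comoving variables of [9–11], and the local structure of the sonic line is known [3, 10–12]. Oscillation about the static solution is known to produce bands of solutions with a regular centre [3, 10, 12], and Sandine [13] used this mechanism rigorously in Newtonian gravity. Lou and Shen [14] found numerically a Newtonian sequence with a collapsing core and two sonic points, which is the closest analogue of Theorem 3. Relativistic collapse through a sonic point has been studied numerically in [15, 16], and in [16] it is joined by shocks to isothermal envelopes. The rigorous construction in [17] concerns naked singularities for $\gamma$ near 1.

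Section 2 gives the equations and section 3 their local analysis and invariant sets. The theorems are proved in section 4 and discussed in section 5. Appendix A recovers the spacetime, and Appendix B relates our variables to those of [2].

## 2. The dynamical system

Put $\alpha=\gamma-1\in(0,1)$ and use units with $G_{ab}=T_{ab}$. In logarithmic comoving coordinates the line element is

$$-A^2dT^2+B^2dX^2+R^2d\Omega^2, \tag{1}$$

where $A,B,R$ are $e^T$ times functions of $s=(T-X)/\gamma$. Thus $s$ increases to the future and inwards. With $m$ the Misner–Sharp mass, define

$$w=\frac{2m}{\mu R^3},\qquad \rho=\frac{\gamma^2\mu A^2}{4},\qquad q=\frac{A^2}{B^2}. \tag{2}$$

A dot denotes $d/ds$.

*Evolution equations*

$$\dot w=f(w)-2\gamma wE,\qquad \dot\rho=2(1-\alpha)\rho E,\qquad \dot q=2q\ell, \tag{3}$$

where

$$\begin{gathered}f(w)=(3w-1)(w+\alpha),\qquad \delta=w-\rho,\qquad \epsilon=1-\alpha q,\\ E=\delta/\epsilon,\qquad \ell=\gamma-2w+2(1-\alpha)E.\end{gathered} \tag{4}$$

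*Physical region*

$$\rho>0,\qquad q>0,\qquad \Delta\equiv q(w+\alpha)^2-(1-w)^2+4\rho w>0. \tag{5}$$

*Auxiliary equations*

$$\dot\Delta=2(w+\alpha-2\alpha E)\Delta, \tag{6}$$

$$\ell=\gamma-2\rho-2\alpha(1-q)E. \tag{7}$$

By (3) and (6) the physical region is invariant. The flow is supersonic for $\epsilon>0$ and subsonic for $\epsilon<0$. The SSS region is $q<1$, and there (5) forces $w>0$. It corresponds to the half $v<0$ of the phase space of [2], where $v=-\sqrt q$ is the tilt. The flat Friedmann solution is $w=\rho=\frac13$, and the static solution is $w=E=1$.

*Subsonic variables*

In the subsonic region we also use

$$\zeta=\frac1w,\qquad \nu=\frac1{\alpha q},\qquad \chi=\rho\nu\zeta,\qquad e=\frac Ew=\frac{\chi-\nu}{1-\nu}. \tag{8}$$

Let a prime denote $d/d\theta$, where $d\theta=-w\,ds$, so that $\theta$ increases outwards. With $g(\zeta)=-1+(1+5\alpha)\zeta-\alpha\zeta^2$,

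$$\begin{aligned}\zeta'&=\zeta[(3-\zeta)(1+\alpha\zeta)-2\gamma e], & \chi'&=\chi[g(\zeta)-4\alpha e],\\ \nu'&=2\nu[\gamma\zeta-2+2(1-\alpha)e], & \rho'&=-2(1-\alpha)e\rho.\end{aligned} \tag{9}$$

The function $g$ is increasing on $[0,3]$.

## 3. Dynamical systems analysis

### 3.1. Equilibrium points and local analysis

*The point $F$.* This is $(w,\rho,q)=(\frac13,\frac13,0)$, the point ${}_+F$ of [2]. Its eigenvalues are $-(1-\alpha)$ and, twice, $\frac23(1+3\alpha)$. The unstable eigenspace is $(1-\alpha)(3w-1)=2\gamma(3\rho-1)$. By Poincaré's theorem the flow on the unstable manifold is analytically linearizable. Its orbits $\Gamma_\beta$ with $q>0$ are therefore labelled continuously by

$$\beta=\lim_{s\to-\infty}\frac{\rho-1/3}{q}. \tag{10}$$

These are the asymptotically Friedmann solutions. The orbit $\Gamma_0$ is flat Friedmann, and those with $\beta>0$ are overdense. The limiting orbit $\Gamma_\infty$ lies in the Kantowski–Sachs boundary $q=0$.

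*The point $Z$.* The point $(1,0,0)$ is a source, with eigenvalues $1-\alpha$, $2(1-\alpha)$, $2(1-\alpha)$.

*The point $K$.* An orbit ends at $K$ if $\rho\to\infty$, $\rho/w\to\frac14$ and $q\to0$. This is the singularity ${}_-K^0_-$ of [2].

*The horizon.* The system is regular at $q=1$. An SSS orbit reaching this surface tends, in the variables of [2], to the point of ${}_+\mathcal H^-$ with $\bar Q_+=-2\rho/(\gamma+2\rho)$. By (7), $q$ crosses 1 upwards if $\rho<\gamma/2$ and downwards if $\rho>\gamma/2$.

*The sonic line.* In the time $\tau$ given by $ds=\epsilon\,d\tau$, the system is polynomial. It has a line of equilibrium points $S(w)=(w,w,1/\alpha)$, with transverse linearization

$$\frac{d}{d\tau}\begin{pmatrix}\epsilon\\ \delta\end{pmatrix}=\begin{pmatrix}-2(\gamma-2w)&-4(1-\alpha)\\ f(w)&-4w\end{pmatrix}\begin{pmatrix}\epsilon\\ \delta\end{pmatrix}. \tag{11}$$

The eigenvalues are $-2\ell_\pm$, where $\ell_++\ell_-=\gamma$ and

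$$\ell_+\ell_-=D(w)\equiv-(1+3\alpha)w^2+(1+6\alpha-3\alpha^2)w-\alpha(1-\alpha). \tag{12}$$

The quadratic $D$ is concave, with $D(\frac13)>0$ and $D(1)=2\alpha(1-\alpha)>0$. It therefore has a simple root $w_c>1$.

For $\frac13\le w<w_c$ the line is normally attracting. Each such $S(w)$ is Lyapunov stable, and nearby orbits converge exponentially to nearby points of the line. For $w>w_c$ the points are saddles.

The eigendirections are $\delta=E_\pm\epsilon$, with $\ell_\pm=\gamma-2w+2(1-\alpha)E_\pm$. Here $E_\pm$ are the roots of $4(1-\alpha)E^2+(2\gamma-8w)E+f(w)$. For $w>1$ this quadratic is positive at $E=0$ and equals $-(w-1)[(1+4\alpha)w-\alpha]<0$ at $E=w$. Hence

$$0<E_-<w<E_+\qquad(w>1). \tag{13}$$

So $E_-$ is the weak direction at the nodes $1<w<w_c$, and the unstable direction at the saddles.

### 3.2. Invariant sets

**Lemma 1.** *In the supersonic region with $w>0$, the function $\delta$ vanishes at most once on any orbit other than flat Friedmann. The sets*

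$$\mathcal O=\{w>\rho>\tfrac13\},\qquad \mathcal U=\{w<\rho<\tfrac13\},\qquad \mathcal C=\mathcal O\cap\{w>1,\ E<w\}$$

*are future invariant there. An orbit in $\mathcal O$ that reaches $w=1$ from below enters $\mathcal C$.*

*Proof.* At $\delta=0$ we have $\dot\delta=f(\rho)$, which has the sign of $\rho-\frac13$. The orbit thus enters $\mathcal O$ or $\mathcal U$. In both sets $\rho$ moves away from $\frac13$, so $\delta$ cannot vanish again.

The inequality $E<w$ is equivalent to $\rho>\alpha qw$. At $E=w>1$,

$$\frac d{ds}\ln\frac{\rho}{qw}=\frac{(w-1)[(1+4\alpha)w-\alpha]}{w}>0.$$

At $w=1$ we have $\dot w=2\gamma(1-E)$, and $w=E=1$ is the static orbit. The remaining statements follow. ∎

**Lemma 2.** *(a) In the subsonic region, the set $\{0<\zeta<3,\ e>0\}$ is invariant for increasing $\theta$.*

*(b) On the static boundary $\nu=0$, every orbit starting in $0<\zeta\le3$, $0<\chi\le(1+3\alpha)/(2\alpha)$ converges to $P=(\zeta,\chi,\nu)=(1,1,0)$.*

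Part (b) is essentially known [3]. We include a short proof.

*Proof.* (a) At $\zeta=3$, $e>0$ we have $\zeta'<0$. At $e=0$, $\zeta<3$ we have $(\ln(\chi/\nu))'=(3-\zeta)(1+\alpha\zeta)>0$. The common edge is the flat Friedmann orbit.

(b) Here $e=\chi$, and the closed rectangle is forward invariant. Its equilibrium points are $P$ and the saddles $(0,0)$ and $(3,0)$. The stable manifolds of the saddles lie on the axes, and the saddles belong to no cycle of connections. After division by $\zeta\chi(1+\alpha\zeta)$, the vector field has divergence

$$-\frac1\chi+\frac{2\alpha[(1-\alpha)\zeta-2]}{\zeta(1+\alpha\zeta)^2}\le-\frac{2\alpha}{1+3\alpha}+\max\Big\{0,\frac{2\alpha(1-3\alpha)}3\Big\}<0.$$

Dulac's criterion and the Poincaré–Bendixson theorem give the claim. ∎

## 4. Global dynamical behaviour

### 4.1. Monotonic functions

By Lemma 1, $\rho$ is monotonic near each end of a supersonic orbit with $w>0$. Denote its limit at the end under consideration by $\rho_*\in[0,\infty]$.

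**Lemma 3.** *Suppose that a maximal solution of (3) stays in $0\le q<1$, $w>0$ near one end, and that $0<\rho_*<\infty$. Then $w,\rho\to\frac13$ at that end.*

*Proof.* Use the variables $((1+w)^{-1},\rho,q)$ and the time $\int(1+w)ds$. The vector field is smooth on the compact closure of the half orbit. The limit set is invariant and has $\rho=\rho_*$. Hence $w=\rho$ on it, and then $f(w)=0$. ∎

**Lemma 4.** *(a) Suppose that a supersonic orbit has $E>0$ and $\rho\to\infty$ to the future, and that either $q<1$ or $E<w$ holds at all late times. Then it ends at $K$ at a finite value of $s$.*

*(b) An orbit through a point with $w>\rho\ge\gamma/2$ and $q\le1$ has $q<1$ afterwards and ends at $K$.*

*Proof.* (a) Put $y=\rho/w$, so that $e=E/w=(1-y)/\epsilon$. If $q<1$, then (7) shows that $q$ eventually decreases. In both cases, therefore, $(1-\alpha)e\le c<1$ eventually.

Use the time $\lambda=\int w\,ds$. It tends to infinity because $d\ln\rho/d\lambda$ is bounded. We have

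$$\frac{d\ln q}{d\lambda}=2\Big[\frac\gamma w-2+2(1-\alpha)e\Big],\qquad \frac{d\ln y}{d\lambda}=4e-\frac{f(w)}{w^2}.$$

The first equation gives $q\to0$. The second right-hand side is then $1-4y+o(1)$, so $y\to\frac14$. Finally $d\ln w/d\lambda\to\frac32(1-\alpha)$, so $s$ has a finite limit.

(b) The orbit stays in $\mathcal O$, and $q$ decreases by (7). Lemma 3 gives $\rho_*=\infty$, and (a) applies. ∎

**Lemma 5.** *(a) A supersonic orbit in $\mathcal O$ with bounded $w$ either crosses $\epsilon=0$ transversally at finite $\tau$, with $\delta>0$, or converges to $S(\rho_*)$.*

*(b) A supersonic orbit in $\mathcal C$ either ends at $K$ or converges to $S(\rho_*)$ with $1\le\rho_*\le w_c$. If $1<\rho_*<w_c$, then $E\to E_-$.*

*Proof.* (a) A point with $\epsilon=0$ reached at finite $\tau$ is not an equilibrium point, so $d\epsilon/d\tau=-4(1-\alpha)\delta<0$ there. Otherwise the orbit has a compact invariant limit set on which $\rho=\rho_*>\frac13$. Invariance gives $\delta=0$ and then $\epsilon f(\rho_*)=0$.

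(b) If $\rho_*=\infty$, apply Lemma 4. If $\rho_*<\infty$, then $\Delta>0$ and $q<\rho/(\alpha w)$ bound $w$. The inequality $0<\delta<w\epsilon$ excludes the first alternative in (a). By (13) it also excludes an approach along $E_+$ when $\rho_*>1$, and hence any approach to a saddle. ∎

### 4.2. Classification of the SSS orbits

In this subsection we use the time $\bar\tau$ and the names of equilibrium points from [2].

**Theorem 1.** *Every interior SSS orbit converges to a single equilibrium point as $\bar\tau\to\infty$ and as $\bar\tau\to-\infty$. The tilt $v$ changes sign at most once, from positive to negative.*

1. *If $v<0$ at late times, the future limit is ${}_-K^0_-$ or a point of ${}_+\mathcal H^-$ with $-\frac12\le\bar Q_+<0$.*
2. *If $v<0$ at early times, the past limit is ${}_+F$, a point of ${}_+\mathcal H^-$ with $-1<\bar Q_+\le-\frac12$, or one of ${}_-\tilde M$ and ${}_-M^-$. The last two require $\gamma>\frac65$.*
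3. *An orbit with future limit $\bar Q_+=-\frac12$ on ${}_+\mathcal H^-$ continues analytically into a second SSS region, and ends there at $K$.*

*The ends with $v>0$ are obtained by time reversal.*

In particular, no orbit runs from ${}_+\mathcal H^-$ to ${}_-\mathcal H^+$, a case left open in [2].

*Proof.* By (B2), $dv/d\bar\tau<0$ at $v=0$. It is therefore enough to consider an end with $v<0$.

*Ends at a regular point with $q=1$.* The sign of $\ell=\gamma-2\rho$ gives the stated ranges of $\bar Q_+$. For statement 3, write (7) as

$$\frac{d}{ds}(1-q)=2q(2\rho-\gamma)+4\alpha qE(1-q).$$

If $\delta\le0$ at a point with $q=1$, $\rho=\gamma/2$, then $\rho>\gamma/2$ just before it, and so $q>1$ just before it. An orbit arriving from $q<1$ therefore has $\delta>0$, and Lemma 4(b) applies.

In all other cases the end is an end of a maximal solution of (3).

*Future ends.* If $0<\rho_*<\infty$, Lemma 3 gives $\ell\to\gamma-\frac23>0$, which contradicts $q<1$. If $\rho_*=0$, then $0<w<\rho\to0$, which contradicts $\Delta>0$. So $\rho_*=\infty$, and the limit is $K$.

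*Past ends.* If $0<\rho_*<\infty$, Lemma 3 shows that the limit is $F$. If $\rho_*=\infty$, then $w<\rho$, and at early times

$$\frac d{ds}\ln\frac q\rho=2[\gamma-2w+(1-\alpha)E]\le2[\gamma-(1-\alpha)\rho]<0.$$

This makes $q$ unbounded in the past, which is impossible.

It remains to treat $\rho_*=0$. We use $H$, $N=2\rho/(\gamma q)$ and $\eta$ from Appendix B. If $q\to0$ along a sequence of early times, then (5) gives $w\to1$ along it. The orbit then converges exponentially to the source $Z$, so $N$ is bounded and $\eta$ and $\bar\tau$ have finite limits. This contradicts $\bar\tau\to-\infty$.

Hence $v$ is bounded away from zero, $N\to0$ and $\eta\to-\infty$. Also $H$ is bounded and $dH/d\eta=1-H^2+o(1)$, so $H\to H_*=\pm1$. In the same way, $v$ tends to a zero of $(1-v^2)G(v,H_*)$, with $G$ as in (B2). The function $G$ is convex in $v$, and

$$G(0,H_*)<0,\qquad G(-1,1)=\alpha^2-1,\qquad G(-1,-1)=\gamma(5\alpha-1).$$

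If $H_*=1$ or $\alpha<\frac15$, then $G<0$ on $[-1,0]$. This gives $\operatorname{artanh}v\to+\infty$ in the past, contrary to $v<0$.

If $H_*=-1$ and $\alpha=\frac15$, then $v\to-1$ and $d\ln|vN|/d\eta\to4$. So $N$, and then $H+1$, decay exponentially. But $d(\operatorname{artanh}v)/d\eta\le C(N+|H+1|)$, which keeps $v$ away from $-1$ in the past. This is again a contradiction.

Thus $H_*=-1$ and $\alpha>\frac15$. The two possible limits of $v$ give ${}_-M^-$ and ${}_-\tilde M$. ∎

### 4.3. The Friedmann submanifold

For $\beta>0$ the supersonic part of $\Gamma_\beta$ lies in $\mathcal O$. We may therefore use $x=\ln\rho/[2(1-\alpha)]$ as the independent variable:

$$w_x=\frac{(1-\alpha q)f(w)}{w-\rho}-2\gamma w,\qquad (\ln q)_x=4(1-\alpha)+\frac{2(1-\alpha q)(\gamma-2w)}{w-\rho}. \tag{14}$$

The following combination has a derivative that depends on $w$ alone:

$$\Psi=\ln\frac{q(w+\alpha)^2}{\rho^2(3w-1)^{2/3}},\qquad \Psi_x=-4\gamma\Big[\frac w{w+\alpha}-\frac w{3w-1}\Big]. \tag{15}$$

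The bracket is increasing for $w>\frac13$.

**Lemma 6.** *Let $0<\beta<\tilde\beta<\infty$, and compare the supersonic parts of the two orbits at equal $\rho$. Then*

$$\tilde q<q,\qquad \tilde w\ge w,\qquad \Psi-\tilde\Psi\ge\ln(\tilde\beta/\beta).$$

*Proof.* Put $z=\tilde w-w$ and $Q=\ln(q/\tilde q)$. As $\rho\to\frac13$ we have $z\to0$, while $Q$ and $\Psi-\tilde\Psi$ both tend to $\ln(\tilde\beta/\beta)>0$.

The first right-hand side in (14) is decreasing in $q$. Its $w$-derivative is

$$(1-\alpha q)\Big[3-\frac{f(\rho)}{(w-\rho)^2}\Big]-2\gamma<3.$$

As long as $Q>0$, we thus have $z_x\ge3z$ wherever $z<0$. This implies $z\ge0$, and by (15) $\Psi-\tilde\Psi$ is non-decreasing.

Suppose that $Q$ has a first zero, at $\rho_1$. The $w$-derivative of the second right-hand side in (14) has the sign of $2\rho-\gamma$. If $\rho_1\le\gamma/2$, then $Q_x\ge-CQ$ just before $\rho_1$, so $Q$ cannot vanish there.

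If $\rho_1>\gamma/2$, then $\tilde w\ge w>\gamma/2$ at $\rho_1$. In this range $\partial_w\Psi=2(2w-\gamma)/f(w)>0$. Hence $Q\ge\Psi-\tilde\Psi>0$, a contradiction. ∎

Call a solution *regular* if $(w,\rho,q)$ is $C^1$ in $s$ and satisfies (3) away from finitely many sonic points. As in [4, 6, 8], a *black-hole solution* is a regular solution that starts at $F$, crosses $q=1$ exactly twice and ends at $K$. The first crossing is the particle horizon and the second is the event horizon (Appendix A).

**Theorem 2.** *There are numbers $0<\beta_3<\beta_2<\beta_1<\infty$ with the following properties.*

1. *For $\beta>\beta_1$, the orbit $\Gamma_\beta$ stays in the SSS region and ends at $K$.*
2. *The orbit $\Gamma_{\beta_1}$ touches $q=1$ once, at $\bar Q_+=-\frac12$, and ends at $K$.*
3. *For $\beta_2<\beta<\beta_1$, the orbit is an everywhere supersonic black-hole solution.*
4. *For $0<\beta\le\beta_2$, the orbit crosses $q=1$ once and reaches the sonic surface.*
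5. *For $\beta_3<\beta\le\beta_2$, it converges to $S(w_0(\beta))$, where $w_0$ is an increasing homeomorphism onto $(1,w_c]$. If also $\beta<\beta_2$, it arrives along $E_-$.*

The physical orbits with $\beta\le0$ have $\rho\le\frac13$, so they cross $q=1$ by Theorem 1.

*Proof.* Let $\rho_*(\beta)$ be the supremum of $\rho$ on the supersonic part of $\Gamma_\beta$. Then $\rho_*(0)=\frac13$, and $\rho_*(\infty)=\infty$ by Lemma 3.

For $0<\beta<\infty$ the orbit either stays in $w<1$ or enters $\mathcal C$. By Lemma 5, either $\rho_*\le w_c$ and the orbit reaches the sonic surface, or $\rho_*=\infty$ and it ends at $K$.

The function $\rho_*$ is lower semicontinuous on $[0,\infty]$, by continuous dependence. It is upper semicontinuous wherever $\rho_*<w_c$, because the orbit then ends at a transversal crossing or at a Lyapunov stable point. It is non-decreasing by the inequality $\tilde q<q$ of Lemma 6.

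It follows that $\{\rho_*=\infty\}=\{\rho_*>w_c\}$ is an interval $(\beta_2,\infty]$ with $0<\beta_2<\infty$. Moreover $\rho_*(\beta_2)=w_c$, and $\rho_*$ is continuous on $[0,\beta_2]$. Let $\beta_3$ be the largest $\beta$ with $\rho_*(\beta)=1$. Orbits with $\beta>\beta_3$ enter $\mathcal C$. No two of them have the same limit on the sonic line, since $\Psi-\tilde\Psi$ is bounded away from zero. With Lemma 5 this proves statement 5.

For $\beta>\beta_3$ let $\hat q(\beta)$ be the value of $q$ at $\rho=\gamma/2$. This function is continuous and strictly decreasing, and tends to zero as $\beta\to\infty$. Lemma 4(b) gives $\hat q(\beta_2)>1$. So $\hat q(\beta_1)=1$ for exactly one $\beta_1>\beta_2$. Statements 1–4 now follow from Lemma 4(b) and the crossing rule at $q=1$ in section 3.1. ∎

### 4.4. Transonic black holes

The next lemma reduces the construction of a black hole to a problem in the subsonic region.

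**Lemma 7.** *Suppose that a subsonic orbit runs, for increasing $\tau$, from a saddle $S(w_1)$ with $w_1>w_c$ to a node $S(w_0)$ with $1<w_0<w_c$, arriving along $E_-$. Then it is part of a black-hole solution with exactly two sonic points. This solution is analytic except possibly at $S(w_0)$, where it is $C^k$ for every integer $k<\kappa\equiv\ell_+(w_0)/\ell_-(w_0)$.*

Since $\kappa>1$, the solution is always regular.

*Proof.* For increasing $s$, the orbit runs from $S(w_0)$ to $S(w_1)$. By Theorem 2, some $\Gamma_\beta$ reaches $S(w_0)$ along $E_-$ from the supersonic side.

Both arcs lie in the two-dimensional analytic stable manifold of $S(w_0)$. In Poincaré–Dulac coordinates they have the form $y_2=c_\pm|y_1|^\kappa$, with a possible term $y_1^\kappa\ln|y_1|$ if $\kappa$ is an integer. Their union is thus a $C^k$ curve parametrized by $\epsilon$. On it $E=\delta/\epsilon$ is $C^{k-1}$, and $\dot\epsilon=-2(1-\epsilon)\ell$ equals $-2\ell_-\ne0$ at the sonic point. So the solution is $C^k$ in $s$. It satisfies (5) throughout, by (6).

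At $S(w_1)$, continue along the supersonic branch of the analytic unstable manifold. The passage is analytic in $s$, since $\dot\epsilon=-2\ell_->0$. By (13) this branch lies in $\mathcal C$, and it has $\rho>w_1>w_c$. It therefore ends at $K$ by Lemma 5. It crosses $q=1$ exactly once, because $\rho>\gamma/2$. ∎

Let $\mathcal R$ be the area radius of the event horizon divided by that of the particle horizon, at equal $T$. A *stagnation point* is a zero of $\partial_TR$, that is, of $w-1$.

**Theorem 3.** *Let $1<\gamma<2$.*

*(a) For all $\beta<\beta_2$ sufficiently close to $\beta_2$, the orbit $\Gamma_\beta$ continues to a black-hole solution with a subsonic region. For any given $k$, this solution is $C^k$ if $\beta$ is close enough to $\beta_2$.*

*(b) For every sufficiently large integer $n$ there is a one-parameter family of black-hole solutions with two sonic points, exactly $2n+1$ stagnation points, and*

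$$\ln\mathcal R=-\frac{8\pi n}{\sqrt{7+42\alpha-\alpha^2}}+O(1). \tag{16}$$

*The error is bounded in terms of $\gamma$ alone.*

*In all these solutions the mass is positive and the density decreases outwards.*

*Proof of (a).* At $S(w_c)$ the eigenvalues are $0,0,-2\gamma$. Take a $C^3$ centre manifold $\delta=h(\rho,\epsilon)$. It contains the nearby equilibrium points, so $h(\rho,0)=0$. Thus $E=h/\epsilon$ is $C^2$ on it. Invariance of its tangent planes along the sonic line gives $E(\rho,0)=E_-(\rho)>0$.

We divide the flow by $\epsilon$, as is usual near a line of equilibrium points [18]. On the centre manifold this gives the regular equation

$$\frac{d\epsilon}{d\rho}=J(\rho,\epsilon)\equiv-\frac{(1-\epsilon)\ell}{(1-\alpha)\rho E}.$$

On $\epsilon=0$ we have $\ell=\ell_-=D/\ell_+$. Hence $J=0$ and $\partial_\rho J>0$ at $(w_c,0)$. All solutions near this point are therefore strictly convex, and the one through it has its minimum there.

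Take $w_0$ slightly below $w_c$. The solution through $(w_0,0)$ starts with negative slope. By continuity it is positive at a fixed value of $\rho$ slightly above $w_c$. It thus has a second zero $w_1$, where the slope is positive, and so $w_1>w_c$. The arc between the zeros satisfies the hypotheses of Lemma 7. Finally, $\kappa\to\infty$ as $w_0\to w_c$. ∎

*Proof of (b).* We follow the subsonic unstable branch of $S(w_1)$ outwards for large $w_1$, using (9). By (13) and Lemma 2(a), it has $\zeta<3$ and $e>0$. The notation $y_1\asymp y_2$ means that $y_1/y_2$ lies between positive constants independent of $w_1$.

*Step 1: leaving the saddle.* In the time $\sigma$ given by $d\theta=(1-\nu)d\sigma$, which has the orientation of $\tau$, the system (9) is polynomial. The sonic line is $\chi=\nu=1$. It remains a line of saddles at $\zeta=0$, where the transverse eigenvalues are $\pm2\sqrt{1+3\alpha}$ and the unstable direction is $e=3/(4+2\sqrt{1+3\alpha})$.

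The subsonic branch in the plane $\zeta=0$ describes stationary accretion [19]. It stays in $0<\nu<\chi<1$, where $\chi'<-\chi$. It therefore crosses $\chi=\frac18$ transversally.

Unstable manifolds depend continuously on the base point, so for large $w_1$ our branch also reaches $\chi=\frac18$, with $\chi<1$ on the way. The derivative $d\ln\zeta/d\sigma$ vanishes on the sonic line, and the branches leave that line at a uniform exponential rate. Hence $\ln\zeta$ changes by $O(1)$. At the crossing,

$$\zeta\asymp1/w_1,\qquad \nu\asymp1,\qquad \rho\asymp w_1.$$

*Step 2: the region $\chi\le\frac18$.* Here $0<e\le\chi$, and (9) gives

$$\tfrac12\le\frac{\zeta'}\zeta\le4\quad(\zeta\le2),\qquad \frac{\chi'}\chi\le-\tfrac12\quad(\zeta\le\tfrac1{12}),\qquad \frac{\chi'}\chi\ge1\quad(2\le\zeta\le3).$$

So $\chi$ first decays exponentially, for a time that tends to infinity with $w_1$. Then $\zeta$ passes from $\frac1{12}$ to 2 in bounded time, while $\chi$ remains small. After this $\zeta\ge2$, and $\chi$ grows exponentially until it returns to $\frac18$.

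Consequently $\int e\,d\theta\le\int\chi\,d\theta=O(1)$ over the whole passage, and $\rho$ changes by a bounded factor. At the exit,

$$2\le\zeta<3,\qquad \chi=\tfrac18,\qquad \nu=\chi/(\rho\zeta)\asymp1/w_1.$$

*Step 3: approaching $P$.* By Lemma 2(b), the compact segment $\{2\le\zeta\le3,\ \chi=\frac18,\ \nu=0\}$ is attracted to $P$. For large $w_1$ our orbit therefore enters any fixed neighbourhood of $P$ within a bounded further time, still with $\nu\asymp1/w_1$.

*Step 4: winding.* Put $\xi=(a,b)=(1-\zeta,1-\chi)$, so that the static orbit is $\xi=0$. The equations are exactly

$$a'=-\zeta\Big[(1-2\alpha+\alpha\zeta)a+\frac{2\gamma b}{1-\nu}\Big],\qquad b'=\chi\Big[(1+4\alpha-\alpha\zeta)a-\frac{4\alpha b}{1-\nu}\Big]. \tag{17}$$

In particular $\xi$ never vanishes on our orbit. Let $\varphi$ be its continuous polar angle, equal to 0 at the saddle. In steps 1 and 2 we have $b>0$, and step 3 takes bounded time. So $\varphi=O(1)$ on arrival near $P$.

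At $P$ the coefficient matrix in (17) rotates anticlockwise and has eigenvalues

$$-\tfrac12(1+3\alpha)\pm i\omega,\qquad \omega=\tfrac12\sqrt{7+42\alpha-\alpha^2}.$$

Also $\nu'/\nu=2(1-\alpha)+O(|\xi|)$. In a small neighbourhood of $P$, a suitable norm of $\xi$ decays exponentially while $\nu$ grows exponentially. Thus $\int(|\xi|+\nu)d\theta=O(1)$ during the passage, which lasts a time $\ln w_1/[2(1-\alpha)]+O(1)$.

In linear coordinates that put the matrix at $P$ in real normal form, the angular velocity is $\omega+O(|\xi|+\nu)$. The angle in these coordinates differs from $\varphi$ by a bounded amount.

The orbit then follows the static orbit, reaching any fixed level $\nu=\nu_0$ close to 1 in bounded time. At this level $\xi\to0$ as $w_1\to\infty$, and

$$\varphi=\frac{\omega\ln w_1}{2(1-\alpha)}+O(1). \tag{18}$$

The crossing is transversal, so this angle is continuous in $w_1$. For every large $n$ there is hence an interval of values of $w_1$ for which

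$$0<\varphi-2\pi n<\arctan(\alpha/\gamma)\qquad\text{at }\nu=\nu_0. \tag{19}$$

*Step 5: reaching a node.* The static sonic point $S(1)$ is normally attracting. Fix a small neighbourhood of it, then choose $\nu_0$ close to 1, and then take $n$ large. From $\nu=\nu_0$ onwards the orbit stays in this neighbourhood and converges exponentially in $\sigma$ to some $S(w_0)$ with $w_0<w_c$. We must show that it remains subsonic and that $w_0>1$.

With $r=b/a$, equations (9) and (17) give

$$\begin{aligned}\frac{dr}{d\sigma}&=(1-\nu)\big[\chi(1+4\alpha-\alpha\zeta)+\zeta(1-2\alpha+\alpha\zeta)r\big]-4\alpha\chi r+2\gamma\zeta r^2,\\ \frac{d\ln a}{d\sigma}&=-\zeta\big[(1-\nu)(1-2\alpha+\alpha\zeta)+2\gamma r\big],\\ \frac{d(1-\nu)}{d\sigma}&=-2\nu(\gamma\zeta-2\alpha)(1-\nu)+4(1-\alpha)\nu b.\end{aligned}$$

By (19), initially $a>0$, $0\le r\le\alpha/\gamma$ and $\nu<1$. While these inequalities hold, the last two equations prevent $a$ and $1-\nu$ from vanishing at finite $\sigma$. The first gives $dr/d\sigma>0$ at $r=0$, and

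$$dr/d\sigma\le C(1-\nu)-\alpha r.$$

The right-hand side is negative at $r=\alpha/\gamma$ if the neighbourhood is small. So all the inequalities persist.

Since $1-\nu$ decays exponentially, $r$ is integrable, and $a$ has a positive limit. Thus $w_0>1$. Also $b\ge0$ means $E\le w$, so by (13) the orbit arrives along $E_-$. Lemma 7 now gives a black-hole solution.

By (17), $\varphi$ crosses odd multiples of $\pi/2$ only upwards. There are therefore exactly $2n$ stagnation points in the subsonic region. By Lemma 1 there is one in the outer supersonic region and none in the inner one.

*Step 6: the size of the black hole.* On $q=1$ we have $\Delta=\gamma(2w+\alpha-1)+4\rho w$. At the particle horizon,

$$\tfrac13<\rho<\gamma/2,\qquad \rho<w\le\max\{1,\rho/\alpha\}.$$

There $\Delta$ is bounded above and exceeds $(\alpha+\frac13)^2$.

The inner supersonic branch lies in $\mathcal C$ and has $w>w_1$. For large $w_1$ it satisfies $\ell<\gamma-2\alpha w<-\alpha w$ and $\dot\rho/\rho<2w$. So $\rho q^{1/\alpha}$ decreases along it. At the event horizon,

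$$w_1<\rho<\alpha^{-1/\alpha}w_1,\qquad \alpha w<\rho<w,\qquad \Delta\asymp w_1^2.$$

Formula (A2) now gives $\ln\mathcal R=-\ln w_1/(1-\alpha)+O(1)$. Combining this with (18) and (19) gives (16).

Finally, $w>0$ and $E>0$ on every part of the solutions in (a) and (b). By (2) and (A1), the mass is positive and the density decreases outwards. ∎

## 5. Discussion

Theorems 1 and 2 prove the convergence of orbits and the band structure indicated by the numerical work in [2, 4, 5]. They also identify the orbit separating the two SSS bands. It reaches the horizon line but does not enter the timelike region.

Theorem 3 changes the accepted picture. The threshold $\beta_2$ bounds the supersonic black holes, but black-hole solutions continue beyond it, and their relative size has no positive lower bound. For radiation, (16) reads $\mathcal R\asymp\exp(-12\pi n/\sqrt{47})$. The small black holes accrete from a dense, nearly static envelope, which allows them to grow as fast as the particle horizon.

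This does not conflict with the exclusion of black holes attached by a sound wave to an *exactly* Friedmann exterior [1, 9]. In that case the outer sonic point is $S(\frac13)$. On a non-Friedmann subsonic orbit leaving it, (3) drives $w$ and $\rho$ to opposite sides of $\frac13$, and they continue to separate while the mass is positive. Our solutions leave the sonic line at $w_0>1$, where $\rho>w>\frac13$ and this obstruction is absent.

Several questions remain open. We have proved only finite differentiability at the outer sonic point, and for the bands in Theorem 3(b) only $C^1$ in general. We have not determined the smallest $n$ that occurs, or whether the solutions are stable. Theorem 1 restricts the pairs of past and future limits, but does not assert that every remaining pair occurs.

## Appendix A. Physical quantities

Given a solution of (3) and (5), set

$$\ln R=T-\int(w+\alpha)\,ds,\qquad A=R\sqrt\Delta/\gamma,\qquad B=A/\sqrt q,$$

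and define $\mu$ and $m$ by (2). At fixed $T$, equations (3) and (6) give

$$\frac{d\ln A}{ds}=-2\alpha E,\quad \frac{d\ln B}{ds}=-2\alpha E-\ell,\quad \frac{d\ln\mu}{ds}=2\gamma E,\quad \frac{d\ln m}{ds}=-\frac{w+\alpha}w. \tag{A1}$$

Also $R_X/R=(w+\alpha)/\gamma$ and $R_T/R=(1-w)/\gamma$. Substitution verifies the Misner–Sharp form [20] of the field equations:

$$\begin{gathered}1-\frac{2m}R=\frac{R_X^2}{B^2}-\frac{R_T^2}{A^2},\qquad 2m_X=\mu R^2R_X,\qquad 2m_T=-\alpha\mu R^2R_T,\\ \frac{A_X}A=-\frac{\alpha\mu_X}{\gamma\mu},\qquad R_{TX}=\frac{A_X}AR_T+\frac{B_T}BR_X.\end{gathered}$$

For a regular solution every term is continuous, so these equations also hold at the sonic points. From (A1) we have $A\propto\rho^{-\alpha/(1-\alpha)}$ at fixed $T$, and hence

$$R\propto\rho^{-\alpha/(1-\alpha)}\Delta^{-1/2}. \tag{A2}$$

At $K$ we have $R\to0$ and $\mu\to\infty$.

A future-directed causal curve satisfies $\gamma\,ds/dT\ge1-\sqrt q$, with equality for outgoing radial light rays. Between the two horizons of a black-hole solution, these rays approach the first horizon with $R\to\infty$. Beyond the second horizon, $s$ increases towards the singularity along every causal curve. The second horizon is therefore the event horizon.

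## Appendix B. Variable transformations

In terms of the variables $\bar Q_0,\bar Q_+,\bar C_1,v,\Omega_Y$ of [2], put

$$H=\frac{\bar Q_0+\bar Q_+}{\bar C_1},\qquad N=\frac{\gamma\Omega_Y}{2(1+\alpha v^2)\bar C_1^2},\qquad d\eta=\bar C_1\,d\bar\tau.$$

The constraint and the defining equation for $\Omega_Y$ give

$$\bar Q_+=vN\bar C_1,\qquad \bar Q_0=(H-vN)\bar C_1,\qquad \bar C_1^{-2}=1+v^2N^2+\frac{2(1+\alpha v^2)N}\gamma. \tag{B1}$$

Since $|\bar Q_0|<1$, a bound on $N$ bounds both $|H|$ and $\bar C_1^{-1}$. The evolution equations of [2] become

$$\begin{aligned}\frac{dH}{d\eta}&=1-H^2-N(1+2vH+v^2),\\ \frac{d(vN)}{d\eta}&=-N\Big[2vH+\frac{1-\alpha+(1+3\alpha)v^2}\gamma\Big],\\ \frac{dv}{d\eta}&=\frac{1-v^2}{\gamma(1-\alpha v^2)}\big[G(v,H)+\gamma(1-\alpha)v^2N\big],\end{aligned} \tag{B2}$$

where $G(v,H)=\alpha(1+3\alpha)v^2+2\alpha\gamma Hv-(1-\alpha)$.

For $v<0$ define

$$q=v^2,\qquad \rho=\tfrac12\gamma v^2N,\qquad w=1+\frac{\gamma v(H+v)}{1-v^2},\qquad ds=-\frac{1-v^2}{\gamma v}\,d\eta. \tag{B3}$$

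The last two equations in (B2) become $d\ln|vN|/ds=2w-\gamma$ and $\dot v/v=\ell$. They give the equations for $\rho$ and $q$ in (3), and the first then gives the equation for $w$. Moreover

$$\Delta=\frac{\gamma^2q(1-\bar Q_0^2)}{(1-q)\bar C_1^2}.$$

So (B3) maps the half $v<0$ of the interior SSS phase space diffeomorphically onto the part $q<1$ of (5). The identifications of $F$, $K$ and the horizon in section 3.1 follow by taking limits in (B1) and (B3).
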